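\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dinst}{\Delta E_{\rm inst}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Closed formula for the staircase of tunneling splittings in the nearly integrable standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling splittings of the nearly integrable standard map, plotted against the inverse Planck constant, are known numerically to form a staircase decorated with spikes. We derive a closed formula for this curve, with no adjustable parameter, by matched WKB expansions in the limit where the time step $\tau$ and $\hbar$ vanish at a fixed ratio. Up to explicit oscillating factors, each quantum $2\pi\hbar/\tau$ that fits between the doublet and the barrier top multiplies the instanton splitting by $(\Theta/2\pi\tau\hbar)^2$. Here $\Theta=1118.8277\ldots$ is Lazutkin's constant of classical separatrix splitting. The formula gives the height of every step, the ends and the slope of every plateau, and the positions and wings of the spikes, for ground and excited doublets. For a weakly driven pendulum we prove the corresponding law for the steps to every order of perturbation theory.
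\end{abstract}
\maketitle

\section{Introduction}

Two symmetric wells separated by a barrier support pairs of almost degenerate levels. With one degree of freedom the splitting of a pair is proportional to $e^{-S/\hbar}$, where $S$ is the action of the instanton. In a nonintegrable system it can be larger by many orders of magnitude. Chaos-assisted tunneling accounts for such an enhancement through states in the chaotic sea \cite{CAT}. Resonance-assisted tunneling (RAT) accounts for it through island chains \cite{RAT,RATrev}. RAT has also been formulated with complex paths \cite{paths}, and for a nonintegrable map it takes the parameters of the chains from the numerically computed phase space.

Hanada, Shudo and Ikeda \cite{HSI} examined the standard map when neither chaos nor chains need be resolved by the Planck cell. Building on the instanton-noninstanton (I-NI) transition of Ref.~\cite{INI}, they showed numerically that the splitting curve is a staircase on which spikes are superposed. They tied the steps to a ladder of energies, spaced by the quantum of the periodic kicks, whose rungs cross the separatrix one after another. The amplitudes on this ladder were read from computed eigenfunctions, and it was suggested that they lie beyond leading-order semiclassics. Later work found such steps much closer to integrability \cite{ultra} and confirmed the coupling across the separatrix \cite{HIS}. Reference~\cite{HIS} names the absence of a closed semiclassical formula as the main obstacle, and a 2026 review counts the origin of the steps among the major challenges of the subject \cite{review}.

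Our aim is to supply such a formula for the same map. The amplitudes on the ladder turn out to be fixed by a single classical number, the constant which Lazutkin found in the exponentially small splitting of the separatrices \cite{Lazutkin,Gelfreich}.

Several ingredients are borrowed. That singularities of the classical motion govern high-frequency transitions goes back to Landau \cite{LL}, and was applied to driven tunneling by Ivlev and Mel'nikov \cite{IM}. Resonant peaks of a splitting caused by rapidly oscillating terms were found in Ref.~\cite{PMD}. The reduction to the semistandard map and the matching in the complex plane come from the classical problem \cite{Lazutkin,HM,Gelfreich}. Our contribution is to quantize this inner problem, to solve the resulting multiphoton connection problem, and to obtain the splitting from it.

The result for the standard map is an asymptotic derivation. We identify the size of the neglected terms, but do not bound the remainder rigorously. The result for the driven pendulum is a theorem. No simulation is reported.

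The paper proceeds as follows. Section~\ref{sec:formula} defines the system and states the formula. Section~\ref{sec:derivation} derives it. Section~\ref{sec:shape} extracts the shape of the staircase and compares it with published transition points. Section~\ref{sec:pendulum} treats the driven pendulum, and Sec.~\ref{sec:summary} concludes.

\section{Splitting formula for the standard map}\label{sec:formula}

We study the quantum map
\begin{equation}
\hat U=e^{-i\tau V/2\hbar}\,e^{-i\tau \hat p^2/2\hbar}\,e^{-i\tau V/2\hbar},
\qquad V(x)=1-\cos x,
\end{equation}
whose integrable limit is the pendulum $H=p^2/2+V$, with barrier height $2$. The system of Ref.~\cite{HSI}, with strength $k$, time step $\tau_0$ and Planck constant $h$, corresponds to $\tau=\sqrt k\,\tau_0$ and $\hbar=2\pi h/\sqrt k$.

The $n$th doublet consists of eigenfunctions $\Psi^\pm$ with eigenvalues $e^{-i\tau E^\pm/\hbar}$. Both have parity $(-1)^n$ about the well bottom $x=0$. About the barrier top $x=\pi$, $\Psi^+$ is even and $\Psi^-$ is odd. Since the kernel of $\hat U$ is symmetric, we can take them real, and we normalize them on $[-\pi,\pi]$. We write $\Delta E=E^--E^+$. The energy and the splitting of the same doublet of the pendulum are denoted by $E$ and $\Dinst$. For $n=0$ one has $\Dinst\simeq16(\hbar/\pi)^{1/2}e^{-8/\hbar}$.

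To follow a given step toward the integrable limit, we let
\begin{equation}\label{eq:limit}
\tau\to0,\qquad \hbar\to0,\qquad \Omega=2\pi\hbar/\tau\ \text{of order one},
\end{equation}
with $E$ bounded away from $2$. Channel $m$ is the pendulum motion at the energy $E_m=E+m\Omega$. We call it closed if $E_m<2$ and open otherwise, and $M$ denotes the highest closed channel. With $p_m=\sqrt{2(E_m-V)}$, define
\begin{equation}
J_m=\re\int_{-\pi}^{\pi}p_m\,dx,\qquad
\pi\hbar\eps_m=
\begin{cases}
-\displaystyle\int_{-\pi}^{\pi}|\im p_m|\,dx, & E_m<2,\\[3mm]
\displaystyle\re\int_{-\infty}^{\infty}p_m(\pi+iv)\,dv, & E_m\ge2 .
\end{cases}
\end{equation}
Near the barrier top $\eps_m\simeq(E_m-2)/\hbar$. The phase of channel $m$ is
\begin{equation}
2\alpha_m=\frac{J_m}{\hbar}+\Bigl(n-\frac12\Bigr)\pi
+\Bigl[\eps_m\ln|\eps_m|-\eps_m-\arg\Gamma\bigl(\tfrac12+i\eps_m\bigr)\Bigr],
\end{equation}
where the square bracket tends to zero as $|\eps_m|\to\infty$.

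The main result is
\begin{equation}\label{eq:main}
\frac{\Delta E}{\Dinst}\simeq1+\sum_{m=1}^{M+1}
\frac{g^{2m}f_m^2}{2\bigl[1-\sqrt{1+e^{2\pi\eps_m}}\,\cos2\alpha_m\bigr]},
\qquad g=\frac{\Theta}{2\pi\tau\hbar},
\end{equation}
with $\Theta=1118.8277\ldots$. The real coefficient $f_m$ is an average over the permutations $\sigma$ of $1,\dots,m$:
\begin{equation}\label{eq:f}
f_m=\frac1{m!}\sum_{\sigma}\prod_{j=1}^{m-1}
\frac{\exp[\,i\alpha_j\operatorname{sgn}(\sigma_{j+1}-\sigma_j)]}{2\sin\alpha_j}.
\end{equation}
Thus $f_1=1$, $f_2=\frac12\cot\alpha_1$ and $f_3=\frac14(\cot\alpha_1\cot\alpha_2+\frac13)$.

Equation~(\ref{eq:main}) applies outside small neighborhoods of its poles, and it remains valid as a channel crosses the barrier top. The errors in $\alpha_m$, $\eps_m$ and $f_m$ are $O(\tau)$ up to logarithms, so at given parameters only the largest terms are significant. Channels above $M+1$ contribute exponentially little, apart from exponentially narrow resonances which we exclude. The momentum period $2\pi/\tau$ imposed in Ref.~\cite{HSI} affects only such high channels.

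\section{Mechanism coupling the channels}\label{sec:derivation}

We continue the eigenfunction from $x=\pi$ up the line $\re x=\pi$, across the upper half plane, and down to $x=-\pi$. Comparing the two ends determines all its components at the barrier top, and these determine the splitting.

\subsection{Channel waves in the complex plane}\label{sec:outer}

In the limit (\ref{eq:limit}) the ratio $\tau/\hbar$ is fixed, and each commutator carries a factor $\hbar$. By the Baker-Campbell-Hausdorff expansion, $\hat U$ therefore acts on a WKB wave of bounded momentum as $e^{-i\tau\hat H/\hbar}[1+O(\tau^2)]$. The eigenvalue fixes the energy only modulo $\Omega$. Hence, locally,
\begin{equation}
\Psi=\sum_m u_m,\qquad(\hat H-E_m)u_m=0,
\end{equation}
with phase errors $O(\tau^2/\hbar)=O(\tau)$. Because $p_m^2-p_l^2=2(m-l)\Omega$, two channels never coalesce at finite $x$. Their coupling originates at $x=\pm i\infty$.

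Put $\zeta=2e^{ix/2}$. This sends $x=i\infty$ to $\zeta=0$, and the lines $\re x=\pm\pi$ to the positive and negative imaginary axis. There $p_m\simeq2/\zeta$, and the pendulum equation has the solutions $K_m(x)$ and $L_m(x)=iK_m(x-2\pi)$ with
\begin{equation}\label{eq:KL}
\left.\begin{matrix}K_m\\ L_m\end{matrix}\right\}\simeq
\Bigl(\frac\zeta2\Bigr)^{1/2}
\exp\Bigl\{\mp\frac1\hbar\Bigl[\frac4\zeta-(E_m-1)\zeta+O(\zeta^3)\Bigr]\Bigr\}.
\end{equation}
On the two lines both waves oscillate. Between the lines $K_m$ is recessive and $L_m$ is dominant. Their Wronskian is $K_m'L_m-K_mL_m'=2i/\hbar$, so on $\re x=\pi$ the coefficient of $L_m$ in $i^n\Psi$ is
\begin{equation}\label{eq:B}
B_m=i^n\frac{\hbar}{2i}\,(K_m'u_m-K_mu_m').
\end{equation}
The function $i^n\Psi$ goes into its complex conjugate under $x\to-\bar x$, that is, under $\zeta\to\bar\zeta$. The coefficient of the dominant wave on $\re x=-\pi$ is therefore
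\begin{equation}\label{eq:conj}
A_m=\bar B_m .
\end{equation}

To evaluate Eq.~(\ref{eq:B}) at $x=\pi$ we use the uniform approximation for a barrier \cite{Connor}. Its comparison equation is $w''+(X^2/4+\eps)w=0$, where $X(x)$ is odd about $\pi$. Dropping the index $m$, the recessive solution is the parabolic cylinder function
\begin{equation}
K\simeq\Bigl(\frac{2}{\hbar X'}\Bigr)^{1/2}e^{\pi\eps/4+i\gamma}\,
D_{-1/2-i\eps}\bigl(e^{-3\pi i/4}X\bigr),\qquad
2\gamma=\frac J\hbar+\frac\pi4+\eps\ln|\eps|-\eps .
\end{equation}
The constants follow from $D_\nu(Z)\simeq Z^\nu e^{-Z^2/4}$. The modulus is chosen so that $|K|=|p|^{-1/2}$ high on the line $\re x=\pi$, as in Eq.~(\ref{eq:KL}). The phase is chosen so that $K$ is positive on the imaginary axis. In the well this gives
\begin{equation}\label{eq:well}
K\simeq e^{\pi\eps/2}p^{-1/2}\exp\Bigl(\frac i\hbar\int_0^xp\,dx\Bigr).
\end{equation}
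Now insert $D_\nu(0)=2^{\nu/2}\sqrt\pi/\Gamma(\frac{1-\nu}2)$ and $D_\nu'(0)=-2^{(\nu+1)/2}\sqrt\pi/\Gamma(-\frac\nu2)$. The duplication and reflection formulas for $\Gamma$ yield, at $x=\pi$,
\begin{equation}\label{eq:KK}
\hbar KK'=-(-1)^n\sqrt{1+e^{2\pi\eps}}\;e^{2i\alpha},\qquad
\hbar\bar KK'=1+ie^{\pi\eps}.
\end{equation}

For a closed channel away from the top, $e^{\pi\eps}$ is negligible, and $K$ and $K'$ have the same phase. The function $u_m$ is real, and either $u_m'(\pi)$ or $u_m(\pi)$ vanishes. For both members of the doublet, Eqs.~(\ref{eq:B}), (\ref{eq:conj}) and (\ref{eq:KK}) then give
\begin{equation}\label{eq:reflect}
B_m=e^{2i\alpha_m}A_m .
\end{equation}

Finally, follow the waves along the real axis from $x=\pi$ into the well. The lower the energy of a channel, the faster it grows. Unless its coefficient were exponentially small, a channel with $m<0$ would overwhelm channel $0$ in the well, where $\Psi$ is close to the pendulum eigenfunction. We therefore set $B_m=0$ for $m<0$. Channel $0$ is then the dominant wave on the way to the well, and normalization fixes $B_0$ at its pendulum value.

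\subsection{Semistandard map and Lazutkin's constant}\label{sec:inner}

As $\zeta\to0$ the momentum grows, and the time step can no longer be treated as small. Put $e^y=-2\tau^2/\zeta^2$, so that $y=-ix+{\rm const}$, and put $P=\tau p$ and $\tilde\hbar=\tau\hbar$. Dropping the small term $e^{ix}$ of the potential leaves
\begin{equation}\label{eq:Uin}
\hat U=e^{-i\tau/\hbar}\,e^{-ie^y/2\tilde\hbar}\,e^{-i\hat P^2/2\tilde\hbar}\,e^{-ie^y/2\tilde\hbar},
\qquad \hat P=-i\tilde\hbar\,\partial_x .
\end{equation}
Its classical limit is the semistandard map
\begin{equation}\label{eq:ssm}
y(s+1)-2y(s)+y(s-1)=e^{y(s)} .
\end{equation}
This map has no small parameter. Its Planck constant $\tilde\hbar$, however, is $O(\tau^2)$, so the WKB method applies again if it is built on the exact invariant curves.

We use the following classical results \cite{Lazutkin,Gelfreich}. For any small $\delta>0$, Eq.~(\ref{eq:ssm}) has two analytic solutions $y_\pm(s)=\ln(2/s^2)+O(s^{-2})$, for large $|s|$ in the sectors $|\arg(\pm s)|\le\pi-\delta$. They share an asymptotic series in $s^{-2}$. As $\im s\to+\infty$ with $\re s$ bounded, their difference $d=y_+-y_-$ is of order $z=e^{2\pi is}$ up to powers of $s$, and
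\begin{equation}\label{eq:Laz}
d(s+1)\,\dot y_-(s)-d(s)\,\dot y_-(s+1)=\theta_1z+O(|z|^{2-\delta}),\qquad|\theta_1|=\Theta .
\end{equation}
The same constant gives the area of a homoclinic lobe of the standard map in the $(x,p)$ plane, ${\cal A}\simeq(2\Theta/\pi\tau)e^{-\pi^2/\tau}$.

Let $S_\pm\simeq4/s$ be the action along each curve, so that $dS/dx=P$ and
\begin{equation}
S(s+1)-S(s)=-\tfrac12[y(s+1)-y(s)]^2-\tfrac12\bigl[e^{y(s)}+e^{y(s+1)}\bigr].
\end{equation}
By stationary phase, the operator (\ref{eq:Uin}) maps $\dot y^{-1/2}e^{iS/\tilde\hbar}a(s)$ to the same expression with $a(s)$ replaced by $e^{-i\tau/\hbar}a(s-1)$. Hence
\begin{equation}\label{eq:inner}
\dot y_\pm^{-1/2}\exp\Bigl[\frac{iS_\pm}{\tilde\hbar}+\frac{i\tau(E-1)s}{\hbar}\Bigr]\,\Phi(z)
\end{equation}
solves the eigenvalue equation for any function $\Phi$. For large $s$ we have $\zeta\simeq-i\tau s$, and thus $iS/\tilde\hbar\simeq4/\hbar\zeta$ and $z\simeq e^{-\Omega\zeta/\hbar}$. The choice $\Phi=z^m$ therefore matches $L_m$, up to a constant independent of $m$ and of the curve. The higher terms of the inner and outer exponents are odd in $\zeta$, so they add no constant to the matching.

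The line $\re x=\pi$ is the negative $s$ axis, and $\re x=-\pi$ is the positive one. Continued from the former, the dominant part of $i^n\Psi$ is the wave (\ref{eq:inner}) on $y_-$ with $\Phi=B(z)=\sum B_mz^m$. Continued from the latter, it is the wave on $y_+$ with $\Phi=A(z)=\sum A_mz^m$. The two must agree near the positive imaginary $s$ axis. We compare them where $|z|\sim\tilde\hbar$, that is, at $\im s\simeq(2\pi)^{-1}\ln(1/\tilde\hbar)\gg1$.

At equal $x$, the derivative of $S_--S_+$ with respect to $s$ is $(P_--P_+)\dot x$. This is the symplectic product of the tangent vector with the displacement between the two curves, which is the left side of Eq.~(\ref{eq:Laz}) up to a sign. Integrating from $s=i\infty$ gives
\begin{equation}
S_--S_+\simeq\pm\frac{\Theta}{2\pi}\,z .
\end{equation}
The coefficient is real because the reflection $s\to-\bar s$ exchanges the curves and gives $S_+=-\bar S_-$ on the imaginary axis. Its sign will drop out. Equating the two waves, we obtain the connection formula
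\begin{equation}\label{eq:connect}
A(z)=e^{igz}B(z),\qquad g=\Theta/2\pi\tilde\hbar .
\end{equation}

Four kinds of terms were neglected in this comparison. The two curves differ by $O(z)$ in $s(x)$ and in $\dot y$. The next harmonic of the action contributes a phase $O(z^2/\tilde\hbar)$. The next WKB order is $O(\tilde\hbar)$. The dropped part of the potential contributes a phase $O(\tau^4/\tilde\hbar)$. Each comes with a power of $|s|$, and so each is $O(\tau^2)$ up to logarithms.

\subsection{Channel amplitudes}\label{sec:amplitudes}

The constant term of Eq.~(\ref{eq:connect}) says that $A_0=B_0$ is real. With Eq.~(\ref{eq:reflect}) this is the Bohr-Sommerfeld rule for $E$. The coefficient of $z^m$ gives
\begin{equation}\label{eq:rec}
Q_m\equiv A_m-B_m=\sum_{j=0}^{m-1}\frac{(ig)^{m-j}}{(m-j)!}B_j .
\end{equation}
Suppose that channels $1,\dots,m-1$ are closed and away from the top. Equation~(\ref{eq:reflect}) then gives $B_j=r_jQ_j$ for these channels, where
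\begin{equation}
r_j=\frac{ie^{i\alpha_j}}{2\sin\alpha_j},\qquad
1+r_j=\frac{ie^{-i\alpha_j}}{2\sin\alpha_j}.
\end{equation}
Iterating Eq.~(\ref{eq:rec}) produces a sum over the sets $T=\{t_1<\dots<t_l\}\subset\{1,\dots,m-1\}$ of intermediate channels:
\begin{equation}
Q_m=B_0\frac{(ig)^m}{m!}\sum_T\frac{m!}{t_1!\,(t_2-t_1)!\cdots(m-t_l)!}\prod_{j\in T}r_j .
\end{equation}
The multinomial coefficient counts the permutations whose descents, the positions $j$ with $\sigma_j>\sigma_{j+1}$, all lie in $T$ \cite{Stanley}. Summing over $T$ at fixed $\sigma$ gives a factor $r_j$ for each descent and $1+r_j$ for each ascent. The substitution $\sigma_j\to m+1-\sigma_j$ exchanges ascents and descents. It brings the result into the form (\ref{eq:f}) and shows that $f_m$ is real. Thus $Q_m=(ig)^mi^{m-1}B_0f_m$. Since $Q_m=-2i\im B_m$,
\begin{equation}\label{eq:ImB}
\im B_m=\tfrac12(-g)^mf_mB_0 .
\end{equation}
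This holds for both members of the doublet, whether channel $m$ itself is closed or open.

\subsection{Tunneling splitting}\label{sec:herring}

We use Herring's formula \cite{Herring}, whose Floquet version appears in Ref.~\cite{HIS}. Let $\Psi^\pm(x,t)$ evolve over one period. Integrating the continuity equation for $\overline{\Psi^+}\Psi^-$ over $0<x<\pi$ gives the identity
\begin{equation}
\bigl(e^{-i\tau\Delta E/\hbar}-1\bigr)\int_0^\pi\Psi^+\Psi^-dx
=\frac{i\hbar}2\int_0^\tau\overline{\Psi^+(\pi,t)}\;\partial_x\Psi^-(\pi,t)\,dt .
\end{equation}
The overlap on the left tends to $1/2$. Between the kicks, the component $u_m$ at $x=\pi$ acquires the phase $e^{-ip_m^2t/2\hbar}=e^{-i(E_m-2)t/\hbar}$. Cross terms between channels therefore integrate to zero, and
\begin{equation}\label{eq:herring}
\Delta E\simeq-\hbar^2\sum_mu_m^+(\pi)\,u_m^{-\prime}(\pi).
\end{equation}
By Eqs.~(\ref{eq:B}) and (\ref{eq:KK}), the term $m=0$ equals $4\hbar B_0^2$, and this is $\Dinst$. For $m\ge1$ and even $n$, the imaginary part of Eq.~(\ref{eq:B}) gives
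\begin{equation}
-\hbar^2u_m^+u_m^{-\prime}=\frac{4\,\im B_m^+\,\im B_m^-}{\re K_m\,\re K_m'} .
\end{equation}
For odd $n$ the denominator is $\im K_m\,\im K_m'$. In both cases Eq.~(\ref{eq:KK}) shows that it equals $[1-\sqrt{1+e^{2\pi\eps_m}}\cos2\alpha_m]/2\hbar$. Inserting Eq.~(\ref{eq:ImB}) yields Eq.~(\ref{eq:main}).

If channel $M$ lies near the top, Eq.~(\ref{eq:ImB}) does not apply to $m=M+1$. In that case $\eps_{M+1}$ is of order $1/\hbar$, and the term is exponentially small anyway.

\section{Shape of the staircase}\label{sec:shape}

\subsection{Steps, plateaus and spikes}

When no channel is near the top, the highest closed channel dominates:
\begin{equation}\label{eq:step}
\Delta E\simeq\Dinst\;g^{2M}\frac{f_M^2}{4\sin^2\alpha_M},\qquad
M=\Bigl\lfloor\frac{2-E}{\Omega}\Bigr\rfloor\ge1 .
\end{equation}
The oscillating factor is typically of order one. Indeed, at fixed $\Omega$ and $n$ the phases are asymptotically linear in $1/\hbar$, so $f_M\prod_{j<M}\sin\alpha_j$ is a trigonometric polynomial in $1/\hbar$. It does not vanish identically, because its highest frequency comes from the identity permutation alone. It is therefore small only on a small fraction of the $1/\hbar$ axis.

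Every steep segment thus has the exponential slope of the instanton, and successive segments are raised by $g^2$. In the variables of Ref.~\cite{HSI}, $g=\Theta/(4\pi^2h\tau_0)$, which does not depend on $k$. Lower doublets have larger $M$, which explains why they are enhanced more strongly.

Equation~(\ref{eq:well}) shows why no exponential appears in the step height. In the well, the probability of channel $m$ relative to channel $0$ is $|B_m/B_0|^2e^{-\pi(\eps_m-\eps_0)}$. For a closed channel this exponentially small factor is exactly canceled by the greater transparency of the barrier. In classical terms, $g\simeq e^{\pi^2/\tau}{\cal A}/4\hbar$, so the factor that makes the homoclinic lobes invisible is absent from the splitting. This resolves the puzzle, raised in Ref.~\cite{HSI}, of a large enhancement when the Planck cell resolves no nonintegrable structure.

An open channel adds $-g^{2m}f_m^2e^{-\pi\eps_m}/(2\cos2\alpha_m)$ to Eq.~(\ref{eq:main}) once $e^{\pi\eps_m}\gg1$. Apart from oscillating factors, it exceeds the preceding term when
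\begin{equation}\label{eq:plateau}
0<\pi\eps_m<2\ln g .
\end{equation}
This interval is the $m$th plateau, and $\pi\eps_1=2\ln g$ is the I-NI transition. For fixed $n$ we have $\eps_m\simeq2\pi m/\tau+n+\frac12-2/\hbar$ on the plateau. In a plot of $\ln|\Delta E|$ against $1/\hbar$ at fixed small $\tau$, the plateau therefore has
\begin{equation}
\text{right end }\ \frac1\hbar\simeq\frac{\pi m}{\tau}+\frac{2n+1}4,\qquad
\text{length }\ \frac{\ln g}{\pi},\qquad
\text{slope }\ -(8-2\pi).
\end{equation}
The plateaus are not flat. Their limiting slope is the fraction $1-\pi/4\approx0.21$ of the instanton slope.

The spikes are the poles of Eq.~(\ref{eq:main}). A closed channel gives a double pole when $E_m$ meets an inner doublet with the parity of $n$. Through $f_m$ such poles also appear in the higher terms. An open channel gives simple poles, since the two members of the doublet resonate separately with outer states. None of these denominators enters $g^{2M}$, in agreement with the finding of Ref.~\cite{HSI} that the staircase survives the removal of spikes.

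Only leading-order WKB waves were used, so the staircase requires no diffractive contribution. The ladder of energies is not sufficient for it either. If the curves $y_+$ and $y_-$ coincided, $g$ would vanish and the steps would disappear.

\subsection{Comparison with reported transitions}

The following numbers are hand evaluations of Eq.~(\ref{eq:plateau}) with $E=\hbar/2$. For $k=0.7458$ and $\tau_0=1$, the first two plateaus are
\begin{equation}
13\lesssim1/h\lesssim28,\qquad 38\lesssim1/h\lesssim55 .
\end{equation}
For example, $1/h=13$ gives $\hbar=0.560$, $E_1=4.35$ and $g=368$, so that $\pi\eps_1$ and $2\ln g$ are both close to $11.8$. Reference~\cite{HSI} places $1/h=12$ in the instanton regime, $18$ in the middle of the first plateau, $27$ at its end, and $44$ in the middle of the second. The right ends were already explained there by the ladder. The left ends depend on $\Theta$ and are new predictions.

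Reference~\cite{HIS} varies the kick strength $\kappa=\tau^2$ at $\tilde\hbar=4\pi/70$. Equation~(\ref{eq:plateau}) puts the I-NI transition at $\kappa\approx0.34$, and that paper describes $\kappa=0.3$ as approaching the transition from below. The review \cite{review} quotes $\kappa\simeq0.33$ with a reference to that paper, but beside a figure labeled $1/\tilde\hbar=3.979$, for which we obtain $0.45$. We cannot tell from its text which Planck constant the quoted value belongs to, and do not count it as a confirmation.

These comparisons concern positions only. At such values of $\tau$, corrections of order one to the heights are to be expected.

\section{Splitting curves in the weakly driven pendulum}\label{sec:pendulum}

The contour argument can be made rigorous for the Hamiltonian $H-2\lambda\hbar^2\cos(\Omega t/\hbar)\cos x$. The Floquet components at quasienergy ${\cal E}$ obey
\begin{equation}\label{eq:floquet}
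(\hat H-{\cal E}-m\Omega)u_m=\lambda\hbar^2\cos x\,(u_{m-1}+u_{m+1}).
\end{equation}
We take $n=0$. Let $\psi^\pm$ be the normalized ground doublet of the pendulum, positive in the well. We expand ${\cal E}^\pm$ and $u_m^\pm$ in Rayleigh-Schr\"odinger series in $\lambda$, starting from $u_m=\delta_{m0}\psi^\pm$ and keeping $u_0-\psi^\pm$ orthogonal to $\psi^\pm$. At order $N$ only channels with $|m|\le N$ occur.

\medskip\noindent
\textbf{Theorem.} \textit{Fix $N\ge1$, $\delta>0$, and $\Omega>0$ such that $2/\Omega$ is not an integer. Let $\hbar\to0$ through values for which, for $1\le m\le N$, closed channels satisfy $|\sin\alpha_m|\ge\delta$ and open channels satisfy $|\cos2\alpha_m|\ge\delta$. Then, coefficient by coefficient up to $\lambda^N$,}
\begin{equation}\label{eq:theorem}
\frac{{\cal E}^--{\cal E}^+}{\Dinst}=1+\sum_{m=1}^{\lfloor2/\Omega\rfloor}
\frac{g^{2m}f_m^2}{4\sin^2\alpha_m}+o(1),\qquad g=4\pi\lambda\Omega .
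\end{equation}

The limiting series is thus a polynomial, which gains one term whenever another quantum fits under the barrier. Nothing is asserted about convergence in $\lambda$ at fixed $\hbar$.

\medskip\noindent
\textit{Proof.} All estimates refer to individual coefficients up to order $N$. For the pendulum equation we use the standard Liouville-Green and Airy approximations with their error bounds \cite{Olver}. Let $E$ be the exact energy of $\psi^\pm$, and put $\rho=\psi^+(\pi)$. On $[0,\pi]$,
\[
\psi^+\asymp\hbar^{-1/4}e^{-4[1-\cos(x/2)]/\hbar},\qquad
\psi^-\asymp\psi^+\min\{1,(\pi-x)/\hbar\},
\]
and $\Dinst\asymp\hbar\rho^2$.

By the hypothesis and the Bohr-Sommerfeld rule, all resolvents in the perturbation series are $O(1/\hbar)$. Hence $u_m-\delta_{m0}\psi^\pm=O(\hbar)$ in $L^2$, and ${\cal E}-E=O(\hbar^3)$. Write Eq.~(\ref{eq:floquet}) as
\begin{equation}\label{eq:ode}
u_m''+\hbar^{-2}p_m^2u_m=-2F_m,\qquad
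F_m=\lambda\cos x\,(u_{m-1}+u_{m+1})+\hbar^{-2}({\cal E}-E)u_m .
\end{equation}
Each coefficient of $F_m$ involves only lower coefficients of $u$. All coefficients are therefore entire, real on the real axis, even about $0$, and even or odd about $\pi$.

Let the contour ${\cal C}$ run from $x=\pi$ up to $|\zeta|=\hbar$, along the half circle $|\zeta|=\hbar$, and down to $x=-\pi$. Let ${\cal C}_0$ be its part with $|\zeta|\le c$, where the constant $c$ is so small that this disk is well clear of all turning points. We prove by induction on the order that
\begin{equation}\label{eq:bounds}
|u_m|\lesssim\psi^+\ \text{on }[0,\pi],\qquad
\int_{{\cal C}\setminus{\cal C}_0}|u_m\,dx|\lesssim\rho,\qquad
|u_m|\lesssim\rho\,|\zeta|^{1/2}\bigl|e^{4/\hbar\zeta}\bigr|\ \text{on }{\cal C}_0 .
\end{equation}
By symmetry it suffices to treat the half of ${\cal C}$ with $\re x\ge0$. At order zero $F_m=0$. At higher orders we may use Eq.~(\ref{eq:bounds}) inside $F_m$.

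\textit{(i) Channels $m\le0$ on the real axis.} For $m<0$ we have $V>E_m$ and $(\hat H-E_m)\psi^+\ge\frac12\Omega\psi^+$. The maximum principle gives $|u_m|\lesssim\hbar^2\psi^+$. For $m=0$ put $u_0=\psi^\pm v$. Then
\[
v'=2(\psi^\pm)^{-2}\int_x^\pi\psi^\pm F_0\,dx=O(\hbar^{1/2}),
\]
and orthogonality gives $v=1+O(\hbar^{1/2})$. Together with Eq.~(\ref{eq:ode}), this shows that for $m\le0$ the data $(u_m,\hbar u_m')$ at $\pi$ equal their unperturbed values up to $o(\rho)$.

\textit{(ii) The segment from $x=\pi$ to $\zeta=ic$.} Let $\varphi_m$ be the homogeneous solution that is real on the real axis and has the parity of $u_m$ about $\pi$. Normalize it so that its Wronskian (\ref{eq:B}) has modulus one. The segment contains at most one simple turning point. Below that point $\varphi_m$ grows upward while $K_m$ decays. The Green function built from $\varphi_m$ and $K_m$ is therefore $O(\hbar\cdot\hbar^{-1/3})$, and
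\begin{equation}\label{eq:side}
u_m=b_m\varphi_m+O(\hbar^{2/3}\rho),
\end{equation}
with the same estimate for $\hbar u_m'$. We may take $b_m$ real, because $u_m$ and $\varphi_m$ are both real or both imaginary on the segment. For $m\le0$, step (i) gives $b_m=O(\rho)$.

Now let $B_m(x)$ denote the expression (\ref{eq:B}), which is no longer constant. For $m\ge1$, Eq.~(\ref{eq:side}) gives at $\zeta=ic$
\begin{equation}\label{eq:R}
B_m=R_m\bar B_m+o(\rho).
\end{equation}
Here $R_m=e^{2i\alpha_m}+o(1)$ for closed channels and $R_m=\pm e^{iJ_m/\hbar}+o(1)$ for open ones. By hypothesis $R_m$ stays away from $1$.

\textit{(iii) The part ${\cal C}_0$.} Variation of constants gives $u_m=B_mL_m+C_mK_m$, with
\begin{equation}\label{eq:voc}
B_m'=-i\hbar K_mF_m,\qquad C_m'=i\hbar L_mF_m .
\end{equation}
Put $\zeta=\hbar\eta$. Since $\cos x\simeq2/\zeta^2$ and $dx=-2i\,d\eta/\eta$, we obtain
\begin{equation}\label{eq:dB}
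|dB_m/d\eta|\lesssim\rho/|\eta|^2 .
\end{equation}
Thus $B_m$ changes by $O(\rho)$ along ${\cal C}_0$. Its values at the two ends are complex conjugates, so Eq.~(\ref{eq:R}) forces $B_m=O(\rho)$ and $b_m=O(\rho)$ for $m\ge1$ as well. This proves the second bound in Eq.~(\ref{eq:bounds}).

On the straight part, $C_m$ obeys the estimate (\ref{eq:dB}) too. On the arc, $|e^{8/\hbar\zeta}|$ increases toward the midpoint, and its ratio between any two fixed angles diverges. Integrating Eq.~(\ref{eq:voc}) therefore shows that $C_mK_m/L_m$ is $O(\rho)$ on the arc, and $o(\rho)$ at each interior point. This proves the third bound.

For the first bound with $m\ge1$, integrate Eq.~(\ref{eq:ode}) from $\pi$ toward $0$, starting with data $O(\rho)$. Because $E_m>E$, the propagator grows no faster than $\psi^+$, apart from an Airy factor of at most $\hbar^{-1/3}$. The source thus contributes $O(\hbar^{2/3})\psi^+$. The data contribute $O(\psi^+)$, since any turning point lies at a fixed distance from $\pi$, where the slower exponential growth outweighs the Airy factor. The induction is complete.

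\textit{(iv) The limit.} By Eq.~(\ref{eq:dB}), every admissible sequence of $\hbar$ has a subsequence on which the $R_m$ and the functions $B_m/\rho$ of $\eta$ converge. The parts $|\eta|>\eta_0$ change $B_m/\rho$ by $O(1/\eta_0)$, uniformly in $\hbar$. For bounded $\eta$,
\[
K_mL_l=(\zeta/2)\,e^{(m-l)\Omega\eta}\,[1+o(1)] .
\]
The terms $C_lK_l$ in $F_m$ do not contribute to the limit of $B_m/\rho$. On the arc this follows from dominated convergence. On the straight part $C_l/\rho$ has bounded variation, while $K_mK_l$ oscillates like $e^{-8/\hbar^2\eta}$. The term with ${\cal E}-E$ is negligible as well. Hence the limit $\beta(z,\eta)$ of $\sum_mB_mz^m/\rho$ satisfies
\begin{equation}
\partial_\eta\beta=-\frac{2\lambda}{\eta^2}\bigl(ze^{\Omega\eta}+z^{-1}e^{-\Omega\eta}\bigr)\beta .
\end{equation}
The path runs from $\eta=i\infty$ to $-i\infty$, to the right of the origin. Along it $\int e^{\Omega\eta}\eta^{-2}d\eta=-2\pi i\Omega$ and $\int e^{-\Omega\eta}\eta^{-2}d\eta=0$. The limiting end values therefore satisfy the connection formula (\ref{eq:connect}) with $g=4\pi\lambda\Omega$.

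By (i) and (ii), the end values vanish in the limit for $m<0$, and $B_0$ has its unperturbed value. The algebra of Sec.~\ref{sec:amplitudes} now gives, for every closed channel $m\ge1$,
\[
B_m^\pm=B_0^\pm\,\frac{(-g)^mf_m}{2\sin\alpha_m}\,e^{i\alpha_m}+o(\rho).
\]
Green's identity for Eq.~(\ref{eq:floquet}) reads
\[
({\cal E}^--{\cal E}^+)\sum_m\int_0^\pi u_m^+u_m^-\,dx=-\frac{\hbar^2}2\sum_mu_m^+(\pi)\,u_m^{-\prime}(\pi),
\]
and the sum on the left is $\frac12+o(1)$. By Eqs.~(\ref{eq:B}), (\ref{eq:KK}) and (\ref{eq:side}), a closed channel contributes $4\hbar B_m^+B_m^-e^{-2i\alpha_m}+o(\hbar\rho^2)$ to ${\cal E}^--{\cal E}^+$, and $\Dinst=4\hbar B_0^+B_0^-[1+o(1)]$. An open channel contributes $o(\hbar\rho^2)$, because $\varphi_m$ is exponentially small near $\pi$. This gives Eq.~(\ref{eq:theorem}) along the subsequence. Since the original sequence was arbitrary, the theorem follows. \hfill$\square$

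\medskip
The theorem also checks the normalization of $g$ in Eq.~(\ref{eq:main}). The first harmonic of the kick train corresponds formally to $\lambda\hbar^2=1$, for which $4\pi\lambda\Omega=16\pi^3/(2\pi\tau\hbar)$. The number $16\pi^3=\Theta/2.2552\ldots$ is the known first-order (Melnikov) approximation to Lazutkin's constant \cite{Shevchenko}.

\section{Summary and outlook}\label{sec:summary}

We have obtained the splitting curve of the nearly integrable standard map in closed form. Far out in the complex plane, the eigenfunction is carried by one invariant curve of the semistandard map on one side of the well, and by another on the other side. The difference of their actions couples the channels through the factor $e^{igz}$. The exponential cost of reaching a closed channel cancels against the thinner barrier, so each quantum raises the splitting by $g^2$ until the barrier top is reached. For the weakly driven pendulum the same connection formula and the same law for the steps were proved to all orders.

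A rigorous remainder estimate for the standard map is still missing, as is a numerical test of the predicted heights at small $\tau$. The limit $\hbar\to0$ at fixed $\tau$ also lies outside our derivation, since the number of steps then grows without bound. Equations~(\ref{eq:reflect}) and (\ref{eq:connect}) form a one-sided analog of the quantum Kepler map \cite{Kepler}. Their behavior at large $m$ is a natural place to look for the crossover to RAT.

\end{document}
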